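\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Int}{\operatorname{Int}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[An elementary proof of robust transitivity]{An elementary proof of robust transitivity for a derived-from-Anosov family}
\author{Claude}
\date{Autonomous unpublished manuscript}

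\begin{document}

\begin{abstract}
Cantarino, Hammerlindl and Tucker used interval arithmetic to show that certain explicit diffeomorphisms of the 3-torus are partially hyperbolic and robustly transitive, with robustly minimal strong foliations and robust heterodimensional cycles. We give a short proof by hand, valid for a larger set of parameters.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove, without a computer, the main theorem of Cantarino, Hammerlindl and Tucker \cite{CHT}. That theorem describes the dynamics of every $C^1$-small perturbation of some explicit maps of $\bbT^3$. We derive it from a few inequalities for $3\times3$ matrices, the contraction mapping principle and textbook hyperbolic theory.

A property of a diffeomorphism is \emph{robust} when it holds throughout a $C^1$-neighborhood. Transitive Anosov diffeomorphisms are robustly transitive because they are structurally stable. The first non-Anosov examples are due to Shub \cite{Shub} and Ma\~n\'e \cite{Mane}, and Bonatti and D\'iaz \cite{BD96} obtained many more by introducing \emph{blenders}. In these constructions the map is designed so that the required estimates hold. When the formula and the parameters are given in advance, the estimates have to be checked with the constants at hand.

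In \cite{CHT} this is done with rigorous numerics. Cone conditions and covering relations are tested on covers of the torus by $40^3$ and $60^3$ boxes. A graph algorithm on a further family of boxes gives a transitive hyperbolic set, which is shown to be a blender and is then connected to two fixed points. Transitivity and minimality are deduced from this configuration. We know of no other proof.

We proceed in the opposite order. For the maps in question, the center direction is expanded in a slab around $x=1/2$ and contracted in a slab around $x=0$. It is nearly parallel to these slabs, so the expansion and the contraction persist up to the scale of a fundamental domain. This lets us prove minimality first, by comparing two orbits in $\bbR^3$, with no use of blenders or periodic points. A blender is needed only for the heterodimensional cycle. It has one box and two branches, and minimality makes its activation automatic.

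\subsection{Setting and statements}

For $k\in\bbZ$ and $b\in\bbR$, let $f_{k,b}$ be the diffeomorphism of $\bbT^3=\bbR^3/\bbZ^3$ given by
\begin{equation}\label{eq:f}
f_{k,b}(x,y,z)=(kx-y-z,\ y+\phi(x),\ x),\qquad \phi(x)=x-b\sin(2\pi x).
\end{equation}
For $b=0$ these are the linear maps studied by Ponce and Tahzibi \cite{PT}.

\begin{maintheorem}\label{thm:A}
Let $k\ge16$ and $b\in[0.96,1.03]$. Every diffeomorphism $g$ in a $C^1$-neighborhood of $f_{k,b}$ has the following properties:
\begin{enumerate}
\item $g$ is partially hyperbolic;
\item both strong foliations of $g$ are minimal, and $g$ is topologically mixing, hence transitive;
\item $g$ has a heterodimensional cycle between the continuations of a fixed point and of a horseshoe of $f_{k,b}$, neither of which depends on $g$.
\end{enumerate}
\end{maintheorem}

The case $k=16$, $b\in[0.9995,1.0005]$ gives \cite[Theorem A]{CHT}. The algorithms of \cite{CHT} are meant for general systems, whereas our argument uses the form of \eqref{eq:f}.

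Several of the ideas below are known. To prove minimality, we find orbits that remain where the center is expanded, and use this expansion to reach every stable leaf. This plan goes back to Ma\~n\'e \cite{Mane}, Bonatti, D\'iaz and Ures \cite{BDU}, and Pujals and Sambarino \cite{PS}; its first half amounts to the SH property of \cite{PS}. The closest argument for an explicit map is that of Carrasco and Obata \cite{CO}, who prove robust mixing for a skew product on $\bbT^4$ with a large parameter. They also use nested curves in a good region and, following \cite{BC}, an exchange of coordinates to handle the inverse. Our function $Q$ is a piecewise linear version of the Lyapunov functions of Lewowicz \cite{Lew} and of the cone conditions of Zgliczy\'nski \cite{Zgl}. Solving for orbits in a sequence space is familiar from the anti-integrable limit \cite{AA}. The two-branch covering argument is that of \cite{BD96}, phrased with an invariant family of curves as in \cite{BBD,HMT,CHT}, and the blender of \cite{CHT} also lies near $x=1/2$. What we add is the two-orbit argument of Section~\ref{sec:dense}, together with estimates that make these ideas work by hand at $k=16$.

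There are also general results on partially hyperbolic maps of $\bbT^3$ isotopic to Anosov maps. Rodriguez Hertz, Ures and Yang \cite{RUY} used entropy methods to construct examples with both strong foliations robustly minimal. Crovisier and Potrie \cite[Corollary D]{CP26} showed that both foliations are minimal on a $C^1$-open and dense set, which does not decide the question for a given map. Minimality for volume-preserving $C^{1+\alpha}$ maps has been announced by Avila, Crovisier, Eskin, Potrie, Wilkinson and Zhang, as reported in \cite{CHT}. We use none of these results, and no result of \cite{CHT}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions and the standard facts that we quote. In Section~\ref{sec:criterion} we prove a criterion for minimality of the stable foliation. In Section~\ref{sec:verification} we apply it to $f_{k,b}$ and to its inverse, and then construct the horseshoe, the blender and the cycle.

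\section{Preliminary concepts}\label{sec:prelim}

Throughout, $g$ is a $C^1$ diffeomorphism of $\bbT^3$ and $G:\bbR^3\to\bbR^3$ is a lift of $g$. For $v=(v_x,v_y,v_z)\in\bbR^3$ we write
\[
\|v\|=|v_x|+|v_y|+|v_z|,\qquad Q(v)=|v_x|+|v_y|-|v_z|.
\]
Note that $|Q(v)-Q(w)|\le\|v-w\|$.

\subsection{Partial hyperbolicity}

We call $g$ \emph{partially hyperbolic} if there are a continuous invariant splitting $T\bbT^3=E^s\oplus E^c\oplus E^u$ into line bundles and a Riemannian metric for which, at every point,
\[
|Dg|_{E^s}|<\min\{1,|Dg|_{E^c}|\}\quad\text{and}\quad\max\{1,|Dg|_{E^c}|\}<|Dg|_{E^u}|.
\]
We put $E^{cu}=E^c\oplus E^u$. We use the constant cones
\[
\Cone^u_\kappa=\{|v_y|+|v_z|\le\kappa|v_x|\},\qquad
\Cone^s_\kappa=\{|v_x|+|v_y|\le\kappa|v_z|\},
\]
and we abbreviate
\[
\Cone^u=\Cone^u_1,\qquad \Cone^s=\Cone^s_1=\{Q\le0\},\qquad
\Cone^{cu}=\{8|v_z|\le|v_x|+|v_y|\}.
\]
The following is the usual cone criterion; see \cite[Appendix B]{BDV} and \cite[\S2]{CP15}, and \cite{Gou} for the choice of metric.

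\begin{proposition}\label{prop:cones}
Suppose that, at every point, $Dg$ sends each non-zero vector of $\Cone^u$ to a longer vector in $\Int\Cone^u$, and that $Dg^{-1}$ does the same for $\Cone^s$. Then $g$ is partially hyperbolic, with $E^u\subset\Cone^u$, $E^s\subset\Cone^s$ and $E^{cu}\cap\Cone^s=\{0\}$.
\end{proposition}

The bundles $E^s$ and $E^u$ are tangent to invariant foliations $\Wcal^s$ and $\Wcal^u$, the \emph{strong foliations} \cite{HPS}. We call their leaves \emph{stable} and \emph{unstable leaves}.

A \emph{u-curve} is a compact $C^1$ arc in $\bbR^3$ tangent to $\Cone^u$. It is a graph over an interval of the $x$-axis, whose length we call its \emph{width}, and any two of its points differ by a vector of $\Cone^u$. Leaves are complete, so in the setting of Proposition~\ref{prop:cones} each lifted unstable leaf is such a graph over the whole $x$-axis. Likewise, each lifted stable leaf is a graph over the whole $z$-axis, and any two of its points differ by a vector of $\Cone^s$.

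\subsection{Blenders and cycles}

A compact invariant set $\Lambda$ of a diffeomorphism $f$ is \emph{hyperbolic} if the tangent bundle over $\Lambda$ is the sum of a uniformly contracted and a uniformly expanded invariant subbundle. The dimension of the second is the \emph{index} of $\Lambda$. We write $W^s(\Lambda)$ and $W^u(\Lambda)$ for the unions of the stable and of the unstable manifolds of its points. By a \emph{horseshoe} we mean a hyperbolic set on which $f$ is conjugate to the full shift on two symbols. In particular, a horseshoe is transitive.

Hyperbolic sets persist \cite[\S18.2]{KH}: for $g$ near $f$ in the $C^1$ topology, there are a hyperbolic set $\Lambda_g$ of the same index, called the \emph{continuation} of $\Lambda$, and a homeomorphism $\Lambda\to\Lambda_g$ that conjugates $f$ to $g$ and tends uniformly to the inclusion as $g\to f$.

Two transitive hyperbolic sets of different indices form a \emph{heterodimensional cycle} if the stable set of each meets the unstable set of the other. The cycle is \emph{robust} if the same is true of their continuations for all $g$ near $f$ \cite{BD08}.

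Let $\Lambda$ be a transitive hyperbolic set of index $2$ and let $\Fcal$ be a family of curves. As in \cite{CHT}, we call $(\Lambda,\Fcal)$ a \emph{blender} if, for all $g$ near $f$, each curve of $\Fcal$ meets $W^s(\Lambda_g)$. A fixed point of index $1$ \emph{activates} the blender if its unstable manifold contains a curve of $\Fcal$.

\subsection{Robust transitivity}

A foliation is \emph{minimal} if all of its leaves are dense. The map $g$ is \emph{topologically mixing} if, for any non-empty open sets $U$ and $V$, we have $g^n(U)\cap V\ne\varnothing$ for all large $n$. The following well-known remark reduces robust transitivity to robust minimality.

\begin{lemma}\label{lem:mixing}
If $g$ is partially hyperbolic and $\Wcal^s$ is minimal, then $g$ is topologically mixing.
\end{lemma}

\begin{proof}
By minimality, continuity of $\Wcal^s$ and compactness, there is $R$ such that every arc of length $R$ in a stable leaf meets $U$. For all large $n$, the set $g^{-n}(V)$ contains such an arc.
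\end{proof}

\section{Criterion for robust transitivity}\label{sec:criterion}

\subsection{Mean derivatives}

For $p,q\in\bbR^3$, the \emph{mean derivative} of $g$ is the matrix
\[
D_g(p,q)=\int_0^1DG\big(p+t(q-p)\big)\,dt .
\]
It does not depend on the lift, and it is unchanged when $p$ and $q$ are translated by the same integer vector. Moreover,
\[
G(q)-G(p)=D_g(p,q)(q-p)\qquad\text{and}\qquad D_g(p,p)=DG(p).
\]
Thus a condition on mean derivatives controls both tangent vectors and pairs of orbits.

\begin{definition}
An invertible $3\times3$ matrix $M$ is \emph{admissible} if, for all $v\neq0$:
\begin{itemize}
\item[(A1)] if $v\in\Cone^u$, then $Mv\in\Int\Cone^u$ and $|(Mv)_x|>9|v_x|$;
\item[(A2)] if $v\in\Cone^s$, then $M^{-1}v\in\Int\Cone^s$ and $|(M^{-1}v)_z|>9|v_z|$;
\item[(A3)] if $v\in\Cone^{cu}$, then $Mv\in\Int\Cone^{cu}$ and $Q(Mv)>7|v_x|$.
\end{itemize}
\end{definition}

These are strict inequalities on compact sets of unit vectors, so the admissible matrices form an open set.

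\begin{proposition}\label{prop:criterion}
Suppose that there are $x_*\in\bbR$ and $\delta>0$ such that:
\begin{itemize}
\item[(H1)] $D_g(p,q)$ is admissible for all $p,q\in\bbR^3$;
\item[(H2)] if $|p_x-x_*|+|q_x-x_*|\le\frac3{10}$, then $Q(D_g(p,q)v)\ge Q(v)+\delta\|v\|$ for all $v\in\bbR^3$.
\end{itemize}
Then:
\begin{enumerate}
\item $g$ satisfies the hypotheses of Proposition~\ref{prop:cones}, and so is partially hyperbolic;
\item every compact invariant set in the projection of the slab $\{|x-x_*|\le\frac3{20}\}$ is hyperbolic, with unstable bundle $E^{cu}$;
\item $\Wcal^s$ is minimal, and so $g$ is topologically mixing.
\end{enumerate}
\end{proposition}

Since $\|v\|\ge Q(v)$, the inequality in (H2) implies
\begin{equation}\label{eq:growth}
Q(D_g(p,q)v)\ge(1+\delta)\,Q(v).
\end{equation}

\subsection{Hyperbolicity}

\begin{proof}[Proof of items (1) and (2)]
We have $\|v\|\le2|v_x|$ on $\Cone^u$ and $\|v\|\le2|v_z|$ on $\Cone^s$, so (A1) and (A2) give item (1).

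Since $E^{cu}\cap\Cone^s=\{0\}$, compactness gives $\theta>0$ with $Q(v)\ge\theta\|v\|$ on $E^{cu}$. Along an orbit in the slab, \eqref{eq:growth} applies with $q=p$. Hence, for $v\in E^{cu}$ and $n\ge0$,
\[
\|Dg^nv\|\ge Q(Dg^nv)\ge\theta(1+\delta)^n\|v\|.
\]
As $E^s$ is uniformly contracted, item (2) follows.
\end{proof}

\subsection{Dense stable leaves}\label{sec:dense}

We keep the hypotheses of Proposition~\ref{prop:criterion}, and set
\[
S=\{p\in\bbR^3:\operatorname{dist}(p_x,\,x_*+\bbZ)\le\tfrac1{16}\}.
\]

\begin{lemma}\label{lem:stay}
Every non-empty open set $U\subset\bbR^3$ contains a point $p$ such that $G^n(p)\in S$ for all large $n$.
\end{lemma}

\begin{proof}
By (A1), $G$ maps u-curves to u-curves and multiplies their widths by at least $9$. Any u-curve of width at least $9/8$ contains a u-curve of width $1/8$ lying in $S$. Take a segment $\gamma\subset U$ parallel to the $x$-axis. Some iterate $G^N(\gamma)$ contains a u-curve $\gamma_N\subset S$ of width $1/8$, and by induction there are u-curves $\gamma_{n+1}\subset G(\gamma_n)\cap S$ of width $1/8$ for all $n\ge N$. Take $p$ in the nested intersection $\bigcap_{n\ge N}G^{-n}(\gamma_n)$.
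\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:two-orbits}
If $G^j(p)\in S$ for all $j\ge0$, then the projection of $p$ lies in the closure of every stable leaf.
\end{lemma}

\begin{proof}
Fix a stable leaf $L\subset\bbT^3$ and $n\ge1$, and write $p_j=G^j(p)$. A lift $\ell$ of $g^n(L)$ contains a point $r$ with the same $z$-coordinate as $p_n$. After translating $\ell$ and $r$ by a vector of $\bbZ^2\times\{0\}$, we may assume that $\|r-p_n\|\le1$. The curve $G^{-n}(\ell)$ is a lift of $L$, so it contains a point $q$ with $q_z=p_z$. It suffices to show that $\|q-p\|\le(1+\delta)^{-n}$.

Put $q_j=G^j(q)$ and $v_j=q_j-p_j$, so that $v_{j+1}=D_g(p_j,q_j)v_j$. The $z$-coordinate of $v_0$ vanishes, so $v_0\in\Cone^{cu}$. By (A3), $v_j\in\Cone^{cu}$ for all $j\ge0$. We prove by downward induction that
\[
Q(v_j)\le(1+\delta)^{j-n}\qquad\text{for }0\le j\le n.
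\]
Both $q_n$ and $r$ lie on $\ell$, so $Q(q_n-r)\le0$ and
\[
Q(v_n)\le Q(q_n-r)+\|r-p_n\|\le1.
\]
Suppose that the bound holds for $j+1$. Then $Q(v_{j+1})\le1$, and (A3) gives $|(v_j)_x|\le\frac17$. Since $p_j\in S$ and $\frac1{16}+(\frac1{16}+\frac17)<\frac3{10}$, hypothesis (H2) applies to an integer translate of the pair $p_j,q_j$. By \eqref{eq:growth}, $Q(v_j)\le Q(v_{j+1})/(1+\delta)$, which completes the induction.

Finally, $\|q-p\|=Q(v_0)\le(1+\delta)^{-n}$.
\end{proof}

\begin{proof}[Proof of item (3)]
The intersection of the closures of all stable leaves is a closed set, invariant under $g$ and $g^{-1}$. By Lemma~\ref{lem:two-orbits} and invariance, it contains the projections of the points given by Lemma~\ref{lem:stay}. These are dense, so it is all of $\bbT^3$. Mixing follows from Lemma~\ref{lem:mixing}.
\end{proof}

\section{Verification}\label{sec:verification}

Fix $k\ge16$ and $b\in[0.96,1.03]$, and write $f=f_{k,b}$. Note that $2\pi b<6.5$.

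Let $\tau(x,y,z)=(z,y,x)$, and put $\hat g=\tau\circ g^{-1}\circ\tau$. If $g$ is partially hyperbolic, then $\tau$ carries its unstable leaves to the stable leaves of $\hat g$. Inverting \eqref{eq:f} gives
\[
\hat f(x,y,z)=(kx+\phi(x)-y-z,\ y-\phi(x),\ x).
\]
This has the same shape as $f$, so we can treat the two maps together.

\subsection{Cone preservation}

Define
\[
M(a,c)=\begin{pmatrix}a&-1&-1\\ c&1&0\\ 1&0&0\end{pmatrix}.
\]
If $m$ is the mean value of $\phi'=1-2\pi b\cos(2\pi x)$ between $p_x$ and $q_x$, then
\begin{equation}\label{eq:means}
D_f(p,q)=M(k,m)\qquad\text{and}\qquad D_{\hat f}(p,q)=M(k+m,-m).
\end{equation}
Let $\Mcal$ be the compact set of all matrices of these two forms with $|m-1|\le2\pi b$. Each $M(a,c)\in\Mcal$ satisfies
\begin{equation}\label{eq:bounds}
a>10.5\qquad\text{and}\qquad|c|<7.5.
\end{equation}
Since $\tau M(a,c)^{-1}\tau=M(a+c,-c)$, the set $\Mcal$ is invariant under $M\mapsto\tau M^{-1}\tau$.

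In the next two proofs we write $M=M(a,c)$, $v=(x,y,z)\neq0$ and
\[
Mv=(x',y',z')=(ax-y-z,\ y+cx,\ x).
\]

\begin{lemma}\label{lem:admissible}
Every $M\in\Mcal$ is admissible.
\end{lemma}

\begin{proof}
Let $\kappa\in\{1,8\}$ and $v\in\Cone^u_\kappa$. By \eqref{eq:bounds},
\[
|x'|>(10.5-\kappa)|x|\qquad\text{and}\qquad|y'|+|z'|<(\kappa+8.5)|x|.
\]
For both values of $\kappa$ we have $\kappa+8.5\le\kappa(10.5-\kappa)$, so $Mv\in\Int\Cone^u_\kappa$. The case $\kappa=1$ gives (A1). Applying the same estimates to $\tau M^{-1}\tau\in\Mcal$, we obtain (A2), and also that $M^{-1}$ maps $\Cone^s_8\setminus\{0\}$ into $\Int\Cone^s_8$.

Taking complements, we see that $v\in\Cone^{cu}$ implies $Mv\in\Int\Cone^{cu}$. That is, $|x'|+|y'|>8|z'|$, and so $Q(Mv)>7|z'|=7|x|$. This is (A3).
\end{proof}

\subsection{Center expansion and minimality}

\begin{lemma}\label{lem:Q}
If $M=M(a,c)\in\Mcal$ and $c>2$, then $Q(Mv)>Q(v)$ for all $v\ne0$.
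\end{lemma}

\begin{proof}
Solving for $x$, $y$, $z'$ in terms of $x'$, $y'$, $z$ gives
\[
x=z'=\frac{x'+y'+z}{a+c},\qquad y=\frac{ay'-c(x'+z)}{a+c}.
\]
In particular, $(x',y',z)\ne0$. Since $2<c<a$,
\[
|x|+|y|+|z'|\le\frac{a+2}{a+c}\big(|x'|+|y'|+|z|\big)<|x'|+|y'|+|z|,
\]
which rearranges to $Q(v)<Q(Mv)$.
\end{proof}

\begin{proposition}\label{prop:hypotheses}
If $g$ is sufficiently $C^1$-close to $f$, then $g$ satisfies {\rm(H1)} and {\rm(H2)} with $x_*=1/2$, and $\hat g$ satisfies them with $x_*=0$.
\end{proposition}

\begin{proof}
Suppose that $|s|+|t|\le\frac3{10}$. The mean value of $2\pi\cos(2\pi x)$ between $s$ and $t$ is
\[
\mu=2\cos\big(\pi(t+s)\big)\,\frac{\sin(\pi(t-s))}{t-s},
\]
with the obvious meaning when $s=t$. The functions $\cos(\pi u)$ and $\sin(\pi u)/u$ are even, and they are positive and decreasing on $[0,\frac3{10}]$. Therefore
\[
\mu\ge\tfrac{10}3\sin\tfrac{3\pi}5=\tfrac{10}3\cos\tfrac{\pi}{10}
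>\tfrac{10}{3}\big(1-\tfrac{\pi^2}{200}\big)>\tfrac{19}6,
\]
and $b\mu>3.04$. Take $s=p_x-x_*$ and $t=q_x-x_*$ in \eqref{eq:means}. The entry $c$ equals $b\mu+1$ for $f$ with $x_*=1/2$, and $b\mu-1$ for $\hat f$ with $x_*=0$. In both cases, the mean derivatives that appear in (H2) lie in the compact set
\[
\Mcal_+=\{M(a,c)\in\Mcal:c\ge2.04\}.
\]

By Lemma~\ref{lem:Q}, compactness and homogeneity, there is $\delta>0$ such that $Q(Mv)\ge Q(v)+\delta\|v\|$ for all $v$ and all $M$ in a neighborhood of $\Mcal_+$. By Lemma~\ref{lem:admissible}, all matrices in a neighborhood of $\Mcal$ are admissible. As $g\to f$ in the $C^1$ topology, we also have $\hat g\to\hat f$, so $D_g\to D_f$ and $D_{\hat g}\to D_{\hat f}$ uniformly on $\bbR^3\times\bbR^3$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, items (1) and (2)]
By Proposition~\ref{prop:hypotheses}, Proposition~\ref{prop:criterion} applies to both $g$ and $\hat g$. Thus $g$ is partially hyperbolic and mixing, and the stable foliations of $g$ and $\hat g$ are minimal. The image under $\tau$ of the second one is the unstable foliation of $g$.
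\end{proof}

\subsection{The horseshoe}

It remains to construct the cycle. From now on we use coordinates centered at the point $(\frac12,\frac k2-1,\frac12)$. In these coordinates $g$ satisfies (H2) with $x_*=0$, and $f$ has the two lifts
\[
F_e(x,y,z)=(kx-y-z,\ y+\psi(x)+e,\ x),\qquad e=\pm\tfrac12,
\]
where $\psi(x)=x+b\sin(2\pi x)$. Let $\Sigma=\{-\frac12,\frac12\}^{\bbZ}$ and $J=[-\frac18,\frac18]$.

\begin{lemma}\label{lem:horseshoe}
For each $\omega\in\Sigma$ there is a unique sequence $r_n=(x_n,y_n,z_n)$, $n\in\bbZ$, with $r_{n+1}=F_{\omega_n}(r_n)$ and $x_n\in J$ for all $n$. This sequence is bounded. As $\omega$ varies, the projections of the points $r_0$ form a horseshoe $\Lambda$ of index $2$ for $f$.
\end{lemma}

\begin{proof}
The equations $r_{n+1}=F_{\omega_n}(r_n)$ are equivalent to $z_n=x_{n-1}$, $y_n=kx_n-x_{n+1}-x_{n-1}$ and
\begin{equation}\label{eq:recurrence}
\chi(x_n)=(k+1)x_{n+1}-x_{n+2}+x_{n-1}-\omega_n,
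\end{equation}
where $\chi(x)=(k+2)x+b\sin(2\pi x)$. The function $\chi$ is odd, and
\[
\chi'\ge k+2+\sqrt2\,\pi b>k+6\ \text{ on }J,\qquad
\chi(\tfrac18)=\tfrac{k+2}8+\tfrac b{\sqrt2}>\tfrac{k+3}8+\tfrac12.
\]
So applying $(\chi|_J)^{-1}$ to the right-hand side of \eqref{eq:recurrence} defines a map of $J^{\bbZ}$ into itself, with Lipschitz constant at most $\frac{k+3}{k+6}$ for the supremum metric. Its unique fixed point gives the required sequence, which is clearly bounded.

Let $h(\omega)\in\bbT^3$ be the projection of $r_0$. For the product topologies, the map $\omega\mapsto(x_n)$ has closed graph in the compact space $\Sigma\times J^{\bbZ}$, so $h$ is continuous. It is injective, because the orbit of $h(\omega)$ determines each $x_n\in J$, and then \eqref{eq:recurrence} determines $\omega$. By uniqueness, $h$ conjugates the shift to the restriction of $f$ to $\Lambda=h(\Sigma)$. This set is hyperbolic of index $2$ by Proposition~\ref{prop:criterion}(2).
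\end{proof}

For $g$ near $f$, let $G_e$ be the lift of $g$ close to $F_e$. The conjugacy $\Lambda\to\Lambda_g$ moves each $r_n$ to a nearby point $q_n\in\bbR^3$ projecting into $\Lambda_g$. The vector $q_{n+1}-G_{\omega_n}(q_n)$ is small and has integer entries, so it vanishes. Thus, for all $g$ near $f$, the set $\Lambda_g$ lies in the projection of $\{|x|\le\frac17\}$, and for each $\omega\in\Sigma$ there is a bounded sequence $(q_n)$ projecting into $\Lambda_g$ with
\begin{equation}\label{eq:continuation}
q_{n+1}=G_{\omega_n}(q_n)\quad\text{and}\quad|(q_n)_x|\le\tfrac17\qquad\text{for all }n\in\bbZ.
\end{equation}

\subsection{Blender}

Let $\Fcal$ be the family of all u-curves of width $1/8$ contained in the box
\[
B=[-\tfrac1{16},\tfrac1{16}]\times[-\tfrac34,\tfrac34]\times[-\tfrac18,\tfrac18].
\]
We use the same letter for the family of their projections to $\bbT^3$.

\begin{lemma}\label{lem:covering}
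For all $g$ near $f$ and all $\gamma\in\Fcal$, there is $e\in\{-\frac12,\frac12\}$ such that $G_e(\gamma)$ contains a curve of $\Fcal$.
\end{lemma}

\begin{proof}
The $y$-coordinate varies by at most $1/8$ along $\gamma$, so $\gamma$ lies in $B^+=B\cap\{y\ge-\frac1{16}\}$ or in $-B^+$. The two cases are symmetric, since $F_{-e}(-p)=-F_e(p)$. We treat the first, with $e=-\frac12$. Let $(x,y,z)\in B^+$ and $(x',y',z')=F_e(x,y,z)$.

If $x=\pm\frac1{16}$, then $\pm x'\ge1-\frac34-\frac18>\frac1{16}$.

If $|x'|\le\frac1{16}$, then $kx=x'+y+z\in[-\frac14,\frac{15}{16}]$. Since $0<\psi'<8\le k/2$ on $[-\frac1{16},\frac1{16}]$, the number $\psi(x)$ lies between $0$ and $kx/2$, hence in $[-\frac18,\frac{15}{32}]$. Therefore
\[
y'=y+\psi(x)-\tfrac12\in[-\tfrac{11}{16},\tfrac{23}{32}]\subset(-\tfrac34,\tfrac34)
\qquad\text{and}\qquad|z'|=|x|<\tfrac18.
\]

Thus $F_e$ maps the faces $x=\pm\frac1{16}$ of $B^+$ into the open half-spaces $\{\pm x>\frac1{16}\}$, and it maps $B^+$ into the open set
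\[
\{|x|>\tfrac1{16}\}\cup\{|y|<\tfrac34,\ |z|<\tfrac18\}.
\]
By compactness, $G_e$ does the same for all $g$ near $f$. So the part of the u-curve $G_e(\gamma)$ over $[-\frac1{16},\frac1{16}]$ has width $1/8$ and lies in $B$.
\end{proof}

\begin{proposition}\label{prop:blender}
The pair $(\Lambda,\Fcal)$ is a blender.
\end{proposition}

\begin{proof}
Let $g$ be near $f$ and let $\gamma_0\in\Fcal$. Lemma~\ref{lem:covering} gives symbols $\omega_n$ and curves $\gamma_n\in\Fcal$ with $\gamma_{n+1}\subset G_{\omega_n}(\gamma_n)$ for $n\ge0$. Taking a nested intersection of preimages, we find points $p_n\in\gamma_n$ with $p_{n+1}=G_{\omega_n}(p_n)$. Extend $(\omega_n)$ to an element of $\Sigma$, let $(q_n)$ be as in \eqref{eq:continuation}, and put $v_n=q_n-p_n$.

Since $\frac1{16}+\frac17<\frac3{10}$, hypothesis (H2) gives
\[
\delta\|v_n\|\le Q(v_{n+1})-Q(v_n)\qquad\text{for all }n\ge0.
\]
The sequence $(v_n)$ is bounded, so summing shows that $\sum\|v_n\|<\infty$. Hence $v_n\to0$, and the projection of $p_0\in\gamma_0$ lies in the stable manifold of a point of $\Lambda_g$.
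\end{proof}

\subsection{Activation}

\begin{proof}[Proof of Theorem~\ref{thm:A}, item (3)]
Let $P$ be the fixed point of $f$ at the origin of the original coordinates. By Proposition~\ref{prop:criterion}(2), it is hyperbolic of index $2$ for $\hat f$. So it has index $1$ for $f$, whereas $\Lambda$ has index $2$. Let $g$ be near $f$. The sets $W^s(P_g)$ and $W^u(P_g)$ contain the stable and the unstable leaf of $P_g$, and both leaves are dense by item (2) of the theorem.

The local unstable manifold of a point of $\Lambda_g$ is a disk tangent at that point to $E^{cu}$, so it is crossed by every stable leaf that passes close enough to the point. Therefore $W^s(P_g)\cap W^u(\Lambda_g)\ne\varnothing$.

The unstable leaf of $P_g$ has a lift through a point $p$ with $\|p\|\le\frac1{16}$. Each point $q$ of this lift with $|q_x|\le\frac1{16}$ satisfies
\[
|q_y|+|q_z|\le|p_y|+|p_z|+|q_x-p_x|\le\|p\|+\tfrac1{16}\le\tfrac18.
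\]
So the lift contains a curve of $\Fcal$, and $W^u(P_g)\cap W^s(\Lambda_g)\ne\varnothing$ by Proposition~\ref{prop:blender}.
\end{proof}

\end{document}
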